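\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{On Products and Asymptotic Property C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davila proved that asymptotic property C passes to finite products, and that a countable restricted direct product of countable groups of finite asymptotic dimension has asymptotic property C. We give a short self-contained proof of both theorems. For restricted products the required cover is defined by a single equation, and it is enough to assume that the factors have asymptotic property C.
\end{abstract}

\maketitle

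\section{Introduction}
Gromov's asymptotic dimension \cite{gromov} is a large scale counterpart of covering dimension. Its importance for groups comes in large part from Yu's work on the Novikov conjecture \cite{yu}. Many groups have infinite asymptotic dimension, and for such spaces Dranishnikov \cite{dranishnikov} proposed a weaker condition, asymptotic property C. Yamauchi \cite{yamauchi} showed that the countable direct sum of copies of $\mathbb{Z}$ satisfies it. Davila \cite{davila} then proved two permanence theorems: the property passes to finite products of metric spaces, and it holds for every countable restricted direct product of countable groups of finite asymptotic dimension. The first was found independently by Bell and Nag\'orko \cite{bellnagorko} and is also stated in \cite{satkiewicz}.

Davila obtains the second theorem by extending Yamauchi's construction to trees and then embedding each group coarsely in a product of trees. A similar extension to $0$-hyperbolic spaces is in \cite{orzechowski}. The simplest earlier proof we know is due to Dydak \cite{dydak}. It avoids trees, applies to uniformly discrete spaces of finite asymptotic dimension, and yields the stronger asymptotic property D. It characterizes asymptotic dimension by certain matrices of subsets, which are built one column at a time by an induction that cuts and merges sets, and then multiplies such a matrix by a decomposition of the remaining factors.

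In section 3 we prove both of Davila's theorems directly from the definition. For finite products our proof is the known argument with less bookkeeping. The real simplification is for restricted products. We define all the separating sets, or walls, at once by equation \eqref{eq:wall}, and take the complement of their union as the one remaining set. The walls may cross, and no induction, merging of sets or embedding theorem is needed. Since the argument never uses a bound on dimension, it also gives more: \emph{asymptotic property C is preserved by countable restricted direct products of countable groups}. We have not found this statement in the literature. The results of \cite{davila} on hyperbolic property C are independent of the product theorems and are not treated here.

Three ideas are borrowed. Splitting off finitely many factors, and shifting the walls in them according to a coloring of the other factors, is Yamauchi's idea. Rings around a well separated family serve as walls in \cite[Lemma 4.1]{dydak}, in the spirit of the Kolmogorov--Ostrand trick (see \cite{bdlm}); our Lemma \ref{lem:walls} plays the role of \cite[Proposition 6.2]{dydak}. Finally, letting infinitely many covers of one factor dictate the scales for the other is the method of \cite{davila} and \cite{bellnagorko} for finite products, which the latter paper traces to Rohm \cite{rohm}.

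\section{Preliminaries}
A family of subsets of a metric space is \textit{uniformly bounded} if the diameters of its members have a common finite bound. It is \textit{$R$-disjoint} if any two distinct members are at distance greater than $R$.

\begin{definition}[\cite{dranishnikov}]
A metric space has \textit{asymptotic property C} if, whenever $0<R_0\le R_1\le\cdots$, it can be covered by finitely many uniformly bounded families $\mathcal{U}_0,\dots,\mathcal{U}_n$, where $\mathcal{U}_i$ is $R_i$-disjoint.
\end{definition}

Passing to running maxima shows that the definition can be applied to sequences that are not monotone. The property is a coarse invariant; in particular it survives rescaling of the metric. A space has \textit{asymptotic dimension at most $n$} if for each $R$ it can be covered by $n+1$ uniformly bounded $R$-disjoint families. Taking $R=R_n$ shows that such a space has asymptotic property C.

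We give a product of two spaces the sum metric. The other usual product metrics are bi-Lipschitz equivalent to it. For pointed metric spaces $(X_i,d_i)$, $i\ge1$, the \textit{restricted product} $\times_{i=1}^\infty X_i$ consists of the sequences whose $i$th term is the base point of $X_i$ for all large $i$. As in \cite{davila}, its metric is
\begin{equation}\label{eq:metric}
d(x,y)=\sum_{i=1}^\infty i\cdot d_i(x_i,y_i).
\end{equation}
A space is \textit{$1$-discrete} if distinct points are at distance at least $1$. A countable group is always given a left-invariant metric that is proper, meaning that balls are finite. All such metrics on a given group are coarsely equivalent \cite{smith}.

An \textit{$R$-chain} is a finite sequence of points in which consecutive terms are at distance at most $R$. We call a set $Z$ \textit{$R$-small} if the $R$-chains in $Z$ are uniformly bounded. This is the familiar notion of dimension zero at scale $R$. An $R$-small set is also $r$-small for $r\le R$. We use the following standard facts without further comment.

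\begin{prop}
\leavevmode
\begin{enumerate}
\item[(a)] A space has asymptotic property C if and only if, whenever $0<R_0\le R_1\le\cdots$, it is a finite union $Z_0\cup\dots\cup Z_n$ with each $Z_i$ being $R_i$-small.
\item[(b)] A product of two $R$-small sets is $R$-small.
\item[(c)] If $Z$ is $(R+2t)$-small, then $\{x: d(x,Z)<t\}$ is $R$-small.
\end{enumerate}
\end{prop}
\begin{proof}
(a) An $R$-chain in the union of an $R$-disjoint family stays in one member, so the union of a uniformly bounded $R$-disjoint family is $R$-small. Conversely, cover the space by $(R_i+1)$-small sets $Z_i$. The classes of points of $Z_i$ joined by $(R_i+1)$-chains in $Z_i$ form a uniformly bounded $R_i$-disjoint family.

(b) Both projections of an $R$-chain are $R$-chains.

(c) Moving each term of an $R$-chain by less than $t$ to a point of $Z$ gives an $(R+2t)$-chain in $Z$, and changes the diameter by at most $2t$.
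\end{proof}

\section{Asymptotic Property C}

\begin{thm}\label{thm:finite}
The product of two metric spaces $X$ and $Y$ with asymptotic property C has asymptotic property C.
\end{thm}
\begin{proof}
Let $0<R_0\le R_1\le\cdots$. Applying the property of $Y$ to successive tails of this sequence, choose $0=n_0<n_1<\cdots$ and $R_i$-small sets $Y_i$ such that each block $\{Y_i: n_j\le i<n_{j+1}\}$ covers $Y$. Write $X=X_0\cup\dots\cup X_k$ with each $X_j$ being $R_{n_{j+1}}$-small. For $j\le k$ and $n_j\le i<n_{j+1}$, the set $Z_i=X_j\times Y_i$ is $R_i$-small, and these sets cover $X\times Y$.
\end{proof}

The next lemma is the whole of the construction for restricted products.

\begin{lem}\label{lem:walls}
Let $0<R_0\le R_1\le\cdots$. Let $A$ have asymptotic property C, and let $B$ be a metric space such that
\begin{enumerate}
\item[(i)] distinct points of $B$ are at distance greater than $R_0$;
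\item[(ii)] for every $R>0$, the space $B$ is a finite union of $R$-small sets.
\end{enumerate}
Then $A\times B$ is a finite union $Z_0\cup\dots\cup Z_n$ with each $Z_j$ being $R_j$-small.
\end{lem}
\begin{proof}
For each $j\ge1$, use (ii) to choose a coloring $c_j:B\to\{1,\dots,p_j\}$ whose color classes are $R_j$-small. Then write $A=A_1\cup\dots\cup A_n$, where $A_j$ is nonempty and $(4p_j+3)R_j$-small. For $1\le j\le n$ put
$$f_j(a)=\lfloor d(a,A_j)/R_j\rfloor,\qquad E_j=\{a\in A: f_j(a)\le 2p_j\}.$$
The function $f_j$ changes by at most $1$ at each step of an $R_j$-chain. The set $E_j$ is the open $(2p_j+1)R_j$-neighborhood of $A_j$, so it is $R_j$-small. Define the walls
\begin{equation}\label{eq:wall}
Z_j=\{(a,b)\in A\times B: f_j(a)=2c_j(b)\},\qquad 1\le j\le n,
\end{equation}
and let $Z_0$ be the complement of their union.

Take an $R_j$-chain in $Z_j$, where $j\ge1$. Along it $f_j(a)$ is even and changes by at most $1$ at each step, so it is constant. Hence $c_j(b)$ has a constant value $l$, and the chain lies in $E_j\times c_j^{-1}(l)$. This is one of finitely many $R_j$-small sets, so $Z_j$ is $R_j$-small.

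Now take an $R_0$-chain in $Z_0$. By (i) its second coordinate $b$ is constant. Its first coordinate starts in some $A_j$. Along the chain $f_j(a)$ starts at $0$, changes by at most $1$ at each step, and never equals $2c_j(b)$. It therefore stays below $2c_j(b)$, and the chain lies in $E_j\times\{b\}$. Since $E_1,\dots,E_n$ are $R_0$-small, so is $Z_0$.
\end{proof}

\begin{thm}\label{thm:restricted}
Let $X_1,X_2,\dots$ be $1$-discrete pointed metric spaces with asymptotic property C. Then $\times_{i=1}^\infty X_i$ has asymptotic property C.
\end{thm}
\begin{proof}
Given $0<R_0\le R_1\le\cdots$, fix an integer $k\ge R_0$. The restricted product equals $A\times B$, where
$$A=X_1\times\dots\times X_k,\qquad B=\times_{i>k}X_i,$$
and every factor keeps its weight from \eqref{eq:metric}. We check the hypotheses of Lemma \ref{lem:walls}. The space $A$ has asymptotic property C by Theorem \ref{thm:finite}. Distinct points of $B$ are at distance at least $k+1$, which gives (i).

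For (ii), choose an integer $m>\max(k,R)$ and write $B=P\times Q$ with $P=X_{k+1}\times\dots\times X_m$ and $Q=\times_{i>m}X_i$. By Theorem \ref{thm:finite}, applied with the constant sequence $R$, the space $P$ is a finite union of $R$-small sets $P_l$. Every $R$-chain in $Q$ is constant. Thus the sets $P_l\times Q$ are $R$-small, and they cover $B$.
\end{proof}

Trees are $1$-discrete and have asymptotic dimension at most $1$, so this includes \cite[Theorem 3.3]{davila} on restricted products of trees. The following corollary contains \cite[Theorem 3.4]{davila}.

\begin{cor}
Let $G_1,G_2,\dots$ be countable groups with asymptotic property C, for instance countable groups of finite asymptotic dimension. Then the restricted direct product $\times_{i=1}^\infty G_i$ has asymptotic property C.
\end{cor}
\begin{proof}
A proper left-invariant metric on $G_i$ has its nonzero values bounded away from $0$, so after rescaling $G_i$ is $1$-discrete. Take the identities as base points. The metric \eqref{eq:metric} is left-invariant. It is also proper, since an element within distance $r$ of the identity has trivial coordinates for $i>r$, and each of its other coordinates lies in a finite ball. Theorem \ref{thm:restricted} gives the conclusion for this metric, and coarse invariance gives it for every other proper left-invariant metric.
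\end{proof}

\medskip

\end{document}
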